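\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cSM}{\mathcal{SM}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pd}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\jp}[1]{[\![#1]\!]}
\newcommand{\tn}[1]{|\!|\!|\,#1\,|\!|\!|}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Ostwald Ripening in Two-Phase Flows]{Ostwald Ripening and Extinction of Droplets in Incompressible Two-Phase Flows with Phase Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We follow the thermodynamically consistent sharp interface model for incompressible two-phase flows with phase transitions and non-equal densities beyond its first singularity. For an open set of data in three dimensions, consisting of finitely many small, nearly round droplets, all droplets but the largest shrink to round points in finite time. The solution continues uniquely through these events and converges to an equilibrium with a single ball. The radii obey a mean-field law whose rate is set by viscosity. We assume constant material coefficients and an explicit inequality for the ratios of the densities and viscosities, which is exactly the condition for linear stability of a collapsing sphere.
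\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary, filled by two phases of one substance. The disperse phase $\Omega_1(t)\Subset\Omega$ is separated from the surrounding phase $\Omega_2(t)$ by the interface $\Gamma(t)$. We write $\nu$ for the outer normal of $\Omega_1$, $V_\Gamma$ for the normal velocity, $H_\Gamma=-\dv_\Gamma\nu$ for the curvature, and $\jp{v}=v_2-v_1$ for jumps. Besides $\Gamma$, the unknowns are the velocity $u$, the pressure $\pi$, the temperature $\theta$ and the phase flux $j$. The stress is $T=2\mu D(u)-\pi I$, where $D(u)$ is the symmetric part of $\nabla u$.

The density $\rho$, viscosity $\mu$, heat capacity $\kappa$ and heat conductivity $d$ are positive constants in each phase, with $\rho_1\ne\rho_2$, and the surface tension $\sigma>0$ is constant. The free energies satisfy $-\theta\psi''(\theta)=\kappa$, and $l(\theta)=\theta\jp{\psi'(\theta)}$ is the latent heat. The problem reads
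\begin{equation}\label{P}
\begin{aligned}
&\rho(\pd_tu+u\cdot\nabla u)=\dv T,\qquad \dv u=0&&\text{in }\Omega\setminus\Gamma,\\
&\rho\kappa(\pd_t\theta+u\cdot\nabla\theta)-d\Delta\theta=2\mu|D(u)|^2&&\text{in }\Omega\setminus\Gamma,\\
&\jp{u}=\jp{1/\rho}j\nu,\qquad \jp{1/\rho}j^2\nu-\jp{T\nu}=\sigma H_\Gamma\nu&&\text{on }\Gamma,\\
&\jp\theta=0,\qquad l(\theta)j+\jp{d\pd_\nu\theta}=0&&\text{on }\Gamma,\\
&\jp{\psi(\theta)}+\jp{1/2\rho^2}j^2=\jp{T\nu\cdot\nu/\rho},\qquad V_\Gamma=u\cdot\nu-j/\rho&&\text{on }\Gamma,\\
&u=0,\qquad\pd_\nu\theta=0&&\text{on }\pd\Omega.
\end{aligned}
\end{equation}

Pr\"uss, Shimizu and Wilke \cite{PSW}, building on \cite{PrSh}, developed an $L_p$-theory for \eqref{P} with $p>5$; see also the monograph \cite{PS}. We take $p=6$. The state manifold $\cSM$ then consists of the triples $(u,\theta,\Gamma)$ with $u,\theta\in W^{5/3}_6(\Omega\setminus\Gamma)$, $\theta>0$ and $\Gamma\in W^{8/3}_6$ which satisfy the compatibility conditions. An $L_6$-solution has $u,\theta\in H^1_6(L_6)\cap L_6(W^2_6)$ after a Hanzawa transform. We use the following results of \cite[Theorems 1.1, 3.2, 6.1, 6.2]{PSW}.
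\begin{itemize}
\item[(A)] Each state in $\cSM$ has a unique maximal $L_6$-solution. Along it the total energy is constant and the total entropy is nondecreasing.
\item[(B)] Suppose this solution is bounded in the norms of $\cSM$, satisfies a uniform ball condition, and has temperature bounded away from zero. Then it is global, and its limit set is a nonempty set of equilibria. If this set contains an equilibrium with connected interface, the solution converges to it.
\end{itemize}

In equilibrium $\Omega_1$ is a union of equal balls. It is shown in \cite{PSW} that equilibria with two or more balls are unstable, and this is attributed to \emph{Ostwald ripening}, the growth of large droplets at the expense of small ones. The process itself lies outside that theory: it requires droplets to disappear, and (B) excludes this by hypothesis. Our aim is to prove that ripening takes place, from the initial state through all singularities to the final equilibrium.

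We need some notation. Derivatives are taken in each phase separately, and $|\cdot|_q$ is the $L_q$-norm. For a function $h$ on the unit sphere $\Sigma$ put
$$\Gamma[\xi,R,h]=\{\xi+R(1+h(\omega))\omega:\ \omega\in\Sigma\}.$$
Let $\cV(\Gamma)$ be the space of vector fields which are of class $H^1$ and solenoidal in each phase, vanish on $\pd\Omega$, and have a jump normal to $\Gamma$. Set
$$a(\vp,\chi)=\int 2\mu D(\vp):D(\chi)\,dx,\qquad V[\chi]=\jp{\rho\chi\cdot\nu}/\jp\rho .$$
Solutions of \eqref{P} satisfy $V_\Gamma=V[u]$. Dropping inertia and thermal effects gives the \emph{quasi-stationary velocity} $u^{qs}[\Gamma]\in\cV(\Gamma)$, defined by
$$a(u^{qs}[\Gamma],\chi)=\sigma\int_\Gamma H_\Gamma V[\chi],\qquad\chi\in\cV(\Gamma).$$

A \emph{solution with extinctions} is an $L_6$-solution except at finitely many points of space-time, at each of which a component of $\Omega_1$ shrinks to a point. We require that $(u,\theta)$ is continuous in time with values in $L_2(\Omega)$. We also require that, in a forward neighbourhood of each such point, $\theta$ is bounded and $u\in H^1_6(L_2)\cap L_6(H^2)$.

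Finally, put $\rho_*=\rho_1/\rho_2$, $\mu_*=\mu_1/\mu_2$ and $c=\sigma/[2\mu_2(1-\rho_*)^2]$.

\begin{theorem}\label{main}
Let $x_1,\dots,x_m\in\Omega$ be distinct, $m\ge2$, $M>1$, and suppose
\begin{equation}\label{S}
\frac{24\rho_*^2}{\mu_*}+\frac{(18\rho_*-13)^2}{26+19\mu_*}>13 .
\end{equation}
Then there are constants $\beta,\delta,\Lambda,C,\eta_0,\ve_0>0$ with the following property. Let $0<\ve\le\ve_0$ and $\ve^{1/8}\le\eta\le\eta_0$. Let $(u_0,\theta_0,\Gamma_0)\in\cSM$, with $\Gamma_0=\bigcup_i\Gamma[x_i,R_i^0,h_i^0]$ and $w_0=u_0-u^{qs}[\Gamma_0]$, satisfy
\begin{equation}\label{data}
\begin{gathered}
\ve\le R^0_i\le M\ve,\qquad |h_i^0|_{W^3_6}\le\eta,\qquad R_1^0\ge\max_{i\geq2}R_i^0+\Lambda\eta\ve,\\
\ve^{-1/2}|\nabla w_0|_2+\ve^{1/2}|\nabla^2w_0|_2+\ve^{3/2}|\nabla^2w_0|_6\le\eta_0,\\
1/M\le\theta_0\le M,\qquad\ve^{3/2}|\nabla^2\theta_0|_6\le M.
\end{gathered}
\end{equation}
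Then \eqref{P} has a unique solution with extinctions on $[0,\infty)$. Its interface is $\Gamma(t)=\bigcup_{i:\,t<T_i}\Gamma[\xi_i(t),R_i(t),h_i(t)]$, and the following assertions hold.

\noindent{\bf (i)} $T_1=\infty$, and $T_i\le C\ve\log(1/\eta)$ for $i\ge2$.

\noindent{\bf (ii)} For $t<T_i$ we have $|\xi_i-x_i|\le C\ve^{1/30}$, $|h_i|_{W^{8/3}_6}\le C\eta(R_i/\ve)^\beta e^{-\delta t}$, and
\begin{equation}\label{law}
\Big|\dot R_i-c\Big(\frac{R_i}{R_c}-1\Big)\Big|\le C\eta,\qquad R_c=\frac{\sum_kR_k^3}{\sum_kR_k^2},
\end{equation}
where the sums run over the droplets present at time $t$.

\noindent{\bf (iii)} Let $i\ge2$ and $t\uparrow T_i$. Then $R_i(t)/(T_i-t)\to c$, $\xi_i(t)$ has a limit $\xi_i^*$, and locally uniformly in $|y|\ne1$
$$u(t,\xi_i+R_iy)\to u(T_i,\xi_i^*)-(1-\rho_*)c\,\frac{y}{|y|^3}\,\mathbf 1_{\{|y|>1\}}.$$

\noindent{\bf (iv)} $1/2M\le\theta\le C$. The total energy is constant and the total entropy is nondecreasing on $[0,\infty)$.

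\noindent{\bf (v)} As $t\to\infty$, the solution converges in $\cSM$ to an equilibrium with one ball.
\end{theorem}

No symmetry is assumed. The data may be a fluid at rest with constant temperature, provided $\eta$ and all $|R_i^0/R_k^0-1|$ are below a fixed constant; this follows from Proposition \ref{qs}. So the theorem describes the fate of solutions which start near an unstable equilibrium with $m$ small balls.

Condition \eqref{S} holds whenever $\rho_*^2/\mu_*\ge13/24$, for instance for water droplets in steam. It fails for steam bubbles in water. If the inequality is reversed, a collapsing sphere is linearly unstable to ellipsoidal perturbations (Proposition \ref{spec}). We do not treat the nonlinear problem in that range, nor temperature-dependent coefficients, nor the limit $m\to\infty$.

The classical theory of ripening, due to Lifshitz and Slyozov \cite{LS} and Wagner \cite{Wa}, concerns growth limited by diffusion or by interface kinetics. Niethammer \cite{Ni} derived it by homogenization for particles constrained to be balls. Alikakos and Fusco \cite{AF} obtained the mean-field equations for almost spherical particles from the quasi-stationary Mullins--Sekerka problem. Coarsening in thermodynamically consistent Stefan problems is raised as a question in \cite{PSiW}. The closest result on extinction is that of Fontelos, Hong and Hwang \cite{FHH}, who prove ellipsoidal collapse of a single evaporating drop in a quasi-stationary isothermal model. Melting in the radial Stefan problem is analysed in \cite{HR}, and splash singularities of a bubble without phase transition in \cite{GG}. We know of no earlier proof of extinction, or of continuation past it, for a Navier--Stokes problem with phase transition. In \eqref{law} the rate is limited by viscous resistance to the flow which the density jump forces around a shrinking droplet.

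The main difficulty is the presence of several scales. A droplet of radius $R$ changes on the time scale $R$, the fluid around it relaxes on the scale $R^2$, and the ratio of the radii is unbounded. We split off the quasi-stationary flow, as Solonnikov \cite{So} did for a capillary drop without phase transition. The remainder is controlled by a maximal regularity estimate which is uniform in the radii and survives extinction. The description of a droplet by centre, radius and shape follows \cite{AF,FHH}, and the use of the Piola transform goes back to Beale \cite{Be}.

The paper is organized as follows. Section 2 introduces coordinates. Section 3 treats the quasi-stationary problem and the linear stability of shrinking spheres. The uniform linear estimates are proved in Section 4, and the nonlinear estimates in Section 5. Section 6 continues the solution through extinctions and completes the proof. The eigenvalues are computed in the Appendix.

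We write $\ls$ for inequalities whose constants depend only on $\Omega$, the $x_i$, $M$ and the material constants. We use Bogovskii's right inverse of the divergence and the standard theory of the one-phase Stokes system as presented in \cite{Ga,PS}.

\section{Transformation to a Fixed Domain}

\step{1.} Put $Y_0=W^{11/6}_6(\Sigma)$, $Y_1=W^{17/6}_6(\Sigma)$ and $Y=(Y_0,Y_1)_{5/6,6}=W^{8/3}_6(\Sigma)$. Note that $Y\hookrightarrow C^2\cap H^{5/2}$. Let $|h|_Y\le\eta_*$, a small constant. Using a fixed linear extension operator, choose a vector field $\Theta$ on $\R^3$, supported in $1/2<|y|<3/2$, with
$$\Theta=h\omega,\qquad\pd_r\Theta=-\nabla_\Sigma h/(1+h)\qquad\text{on }\Sigma.$$
Then
\begin{equation}\label{Th}
|\Theta|_{C^2}+|\Theta|_{H^3}\ls|h|_Y,\qquad|\Theta|_{W^3_6}\ls|h|_{Y_1},\qquad|\pd_t\Theta|_{W^2_6}\ls|\pd_th|_{Y_0}.
\end{equation}
The diffeomorphism $\Xi(y)=\xi+R(y+\Theta(y))$ maps $\Sigma$ onto $\Gamma[\xi,R,h]$. Its derivative maps $\omega$ to a multiple of the normal vector $N=(1+h)^2\omega-(1+h)\nabla_\Sigma h$. We pull back vector fields by
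$$\hat\vp=\det(I+\nabla\Theta)\,(I+\nabla\Theta)^{-1}\vp\circ\Xi ,$$
where $\nabla\Theta$ is the Jacobian matrix. This preserves both solenoidality and normality of the jump, and $\hat\vp\cdot\omega=\vp\cdot N$ on $\Sigma$.

\step{2.} Fix $r_0$ such that the balls $B(x_i,4r_0)$ are disjoint and lie in $\Omega$. Let $\zeta_i$ be a cut-off function which equals $1$ on $B(x_i,2r_0)$ and is supported in $B(x_i,3r_0)$. Put $\Omega'=\Omega\setminus\bigcup_i\overline{B(x_i,r_0)}$.

A union $\Gamma$ of droplets $\Gamma_i=\Gamma[\xi_i,R_i,h_i]$, with $i$ in a subset of $\{1,\dots,m\}$, is called \emph{admissible} if
$$|\xi_i-x_i|\le r_0/2,\qquad|h_i|_Y\le\eta_*,\qquad\ve/2\le\max_iR_i\le2mM\ve .$$
There is no lower bound on the individual radii. Let $\cB_i=B(\xi_i,4R_i)$, let $\bar\vp_i$ be the mean of $\vp$ over the $i$th droplet, and put $|\vp|_{(i)}=|\nabla\vp|_{L_2(\cB_i\setminus\Gamma)}$. For $\vp\in\cV(\Gamma)$ we have
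\begin{equation}\label{Korn}
|\vp|_6+|\nabla\vp|_2\ls a(\vp,\vp)^{1/2},\qquad|\vp-\bar\vp_i|_{L_6(\cB_i)}\ls|\vp|_{(i)} .
\end{equation}
To see this, extend $\vp|_{\Omega_2}$ into the droplets with scale-invariant control of $D(\vp)$ and apply Korn's inequality in $H^1_0(\Omega)$. Inside a droplet, Korn's and Poincar\'e's inequalities control $\vp$ up to a rigid motion and a constant, respectively. These are determined by their tangential traces on a nearly round surface, and the tangential trace does not jump. The same proof applies to a single droplet in $\R^3$, where $\cV$ consists of fields with $\vp\in L_6$ and $\nabla\vp\in L_2$.

For droplets moving in time we put
$$b(t)=\sum_i\big(|\dot\xi_i|+|\dot R_i|+R_i|\pd_th_i|_{Y_0}\big).$$

\step{3.} Let $B_r=B(0,r)$, let $P_\Sigma$ be the tangential projection, and let $t_k(z,q)$, $k=1,2$, be the one-sided normal stresses. The model problem is
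\begin{equation}\label{model}
\begin{gathered}
\rho\pd_sz-\mu\Delta z+\nabla q=F,\qquad\dv z=0\qquad\text{in }B_4\setminus\Sigma,\\
P_\Sigma\jp z=0,\qquad P_\Sigma\jp{2\mu D(z)\omega}=g_0,\qquad t_k(z,q)=g_k\qquad\text{on }\Sigma .
\end{gathered}
\end{equation}
Since $\rho_1\ne\rho_2$, prescribing $t_1$ and $t_2$ is the same as prescribing $\jp t$ and $\jp{t/\rho}$. The stationary problem is coercive by \eqref{Korn}, hence elliptic, and it has the usual local $H^2$- and $W^2_6$-estimates. On a time interval $I$ of length at most two put
\begin{gather*}
\EE=H^1_6(I;L_6)\cap L_6(I;W^2_6),\qquad\EE_0=H^1_6(I;L_2)\cap L_6(I;H^2),\\
\FF=W^{5/12}_6(I;L_6(\Sigma))\cap L_6(I;W^{5/6}_6(\Sigma)).
\end{gather*}
With $z=0$ on $\pd B_4$, the \emph{asymmetric Stokes problem} \eqref{model} has maximal regularity:
\begin{equation}\label{MR}
|z|_\EE+|\nabla q|_{L_6(L_6)}\ls|F|_{L_6(L_6)}+|g|_\FF+|z(0)|_{W^{5/3}_6}.
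\end{equation}
See \cite[Chapter 8]{PS}; it is also the case $\alpha=1$, $h=0$ in \cite[Section 7]{PSW}.

We recall that $\EE\hookrightarrow C(I;W^{5/3}_6)\hookrightarrow C(I;C^1)$ and $\EE_0\hookrightarrow C(I;B^{5/3}_{2,6})\hookrightarrow C(I;H^1\cap C^{1/6})$. Traces of functions in $\EE_0$, and of gradients of functions in $\EE$, belong to $\FF$. Moreover $|fg|_\FF\ls|f|_\infty|g|_\FF+|f|_\FF|g|_\infty$.

The pull-back of the stationary Stokes system around a droplet is the stationary version of \eqref{model} with additional terms
\begin{equation}\label{pert}
\begin{aligned}
F_\Theta&=\mathfrak c_0(\nabla^2z,\nabla q)+\mathfrak c\,\nabla^2\Theta\,\nabla z+\mathfrak c\,(\nabla^3\Theta+\nabla^2\Theta\,\nabla^2\Theta)z,\\
g_\Theta&=\mathfrak c_0\nabla z+\mathfrak c\,\nabla^2\Theta\,z .
\end{aligned}
\end{equation}
Here $\mathfrak c,\mathfrak c_0$ stand for smooth tensor functions of $\nabla\Theta$ (and $\omega$), and $\mathfrak c_0$ vanishes when $\nabla\Theta=0$. By \eqref{Th} these terms are small perturbations in the $H^2$-theory. In the $W^2_6$-theory they are small perturbations up to a term of size $|h|_{Y_1}|z|_\infty$.

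\section{Linear Stability of Shrinking Spheres}

\step{1.} Consider one droplet $\Gamma[0,1,h]$ in $\R^3$. For $\alpha\in[1-2m,1]$ define $v=v(h,\alpha)\in\cV$ by
\begin{equation}\label{v}
a(v,\chi)=\int_\Gamma\big(\sigma H_\Gamma+2\sigma(1-\alpha)\big)V[\chi],\qquad\chi\in\cV .
\end{equation}
Thus $v$ is a Stokes flow with continuous tangential stress and with normal stresses satisfying $\jp t=-\sigma H_\Gamma-2\sigma(1-\alpha)$ and $\jp{t/\rho}=0$. For the sphere,
$$v(0,\alpha)=-(1-\rho_*)c\alpha\,\frac y{|y|^3}\mathbf 1_{\{|y|>1\}},\qquad V[v(0,\alpha)]=-c\alpha .$$

\begin{proposition}\label{qs}
Let $\lambda=|\alpha|+|h|_Y$. With norms taken on $B_4\setminus\Sigma$, the following hold.

\noindent{\bf (i)} $|\hat v-v(0,\alpha)|_{H^2}\ls|h|_Y$ and $|\hat v|_{W^2_6}\ls\lambda+|h|_{Y_1}$. For $|y|\ge2$ we have $|\nabla^kv|\ls\lambda|y|^{-2-k}$, and the pressure is $O(\lambda|y|^{-3})$.

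\noindent{\bf (ii)} If $h$ and $\alpha$ depend on $t$, then $|\pd_t\hat v|_{H^1}$ and $\sup_{|y|\ge2}|y|^{2+k}|\nabla^k\pd_tv|$ are $\ls|\dot\alpha|+|\pd_th|_{Y_0}$.

\noindent{\bf (iii)} There is an operator $L(\alpha)$, acting on spherical harmonics of degree $k$ as multiplication by a number $\ell_k(\alpha)$, such that
$$(1+h)^{-2}V[\hat v]=-c\alpha(1+h)-cL(\alpha)h+\mathcal R,\qquad|\mathcal R|_{Y_0}\ls|h|_Y|h|_{Y_1}.$$
\end{proposition}

\begin{proof}
The bounds on $B_4$ in (i) follow from \eqref{Korn}, elliptic regularity and \eqref{pert}. Testing \eqref{v} with a field which is constant near the droplet shows that the net force is zero, because $\int_\Gamma\nu=\int_\Gamma H_\Gamma\nu=0$. An exterior Stokes flow in $L_6$ with finite Dirichlet integral and zero net force decays as stated.

For (ii), differentiate the pull-back of \eqref{v}, which is posed on a fixed space. The derivative of the form involves at most $\nabla^2\pd_t\Theta\in L_6$. The derivative of the curvature lies in $W^{-1/6}_6(\Sigma)\hookrightarrow H^{-1/2}(\Sigma)$. This bounds $\pd_t\hat v$ in $\cV$. In $|y|>3/2$ this field is again a Stokes flow with zero net force.

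For (iii), subtract from $\hat v$ the field $v(0,\alpha)$ and the term linear in $h$. The remainder solves the problem on $\Sigma$ with data of three kinds: the terms \eqref{pert} applied to $\hat v-v(0,\alpha)$; the part of \eqref{pert} which is at least quadratic in $h$, applied to $v(0,\alpha)$; and the corresponding part of the curvature and area element. By (i) and \eqref{Th}, each is $\ls|h|_Y|h|_{Y_1}$ in $L_6$ or $W^{5/6}_6(\Sigma)$, respectively. Apply the $W^2_6$-estimate and take traces. The linear term is computed in the Appendix.
\end{proof}

\begin{proposition}\label{spec}
We have $\ell_0=-1$, $\ell_1=-\alpha$, and
$$\ell_2(1)=\frac2{39}\Big(\frac{24\rho_*^2}{\mu_*}+\frac{(18\rho_*-13)^2}{26+19\mu_*}-13\Big).$$
The difference $\ell_k(\alpha)-(1+\rho_*^2/\mu_*)k$ is affine in $\alpha$ and a bounded rational function of $k$. If \eqref{S} holds, then $\inf\{\ell_k(\alpha):k\ge2,\ \alpha\le1\}>0$.
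\end{proposition}

The proof is in the Appendix. A collapsing sphere has $\alpha=1$, and by Proposition \ref{qs}(iii) its linearized shape equation is $R\,\pd_th=-cL(1)h$ with $\dot R=-c$. So a mode of degree $k$ behaves like $R^{\ell_k(1)}$.

Write $h^{(0)}+h^{(1)}\cdot\omega$ for the part of $h$ of degree at most one, and put $\tilde L(\alpha)h=L(\alpha)h+2(h^{(0)}+h^{(1)}\cdot\omega)$. Under \eqref{S} all eigenvalues of $\tilde L(\alpha)$ exceed a positive constant. For any measurable $\alpha(\tau)\in[1-2m,1]$, solutions of $\pd_\tau h+\tilde L(\alpha)h=e$ on any interval $(0,\tau_0)$ therefore satisfy
\begin{equation}\label{hMR}
|h|_{L_6(Y_1)}+|\pd_\tau h|_{L_6(Y_0)}+|h|_{L_\infty(Y)}\ls|h(0)|_Y+|e|_{L_6(Y_0)} .
\end{equation}
Indeed, the eigenvalue bound controls $|h|_{L_6(L_2(\Sigma))}$. Up to an operator of order zero, $\tilde L(\alpha)$ is a fixed positive multiple of the Dirichlet-to-Neumann operator of the ball, whose shift has maximal $L_6$-regularity in the Besov space $Y_0$. The lower order term $|h|_{Y_0}$ is removed by interpolation between $Y_1$ and $L_2(\Sigma)$.

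\step{2.} Let $\Gamma$ be admissible. For a number $\varrho>0$ put
$$\alpha_i=1-R_i/\varrho,\qquad u_i(x)=v(h_i,\alpha_i)\big((x-\xi_i)/R_i\big).$$
The outer flux $Q_i$ of $u_i$ through $\Gamma_i$ is affine in $\alpha_i$ and equals $R_i^2[-4\pi(1-\rho_*)c\alpha_i+O(|h_i|_Y)]$. Hence $\sum_iQ_i=0$ determines $\varrho$, and
\begin{equation}\label{rho}
\varrho=R_c\big(1+O(\max_i|h_i|_Y)\big).
\end{equation}
In particular $\varrho$ is comparable to $\ve$, and $\alpha_i\in[1-2m,1]$. If there is only one droplet, then $|\alpha_i|\ls|h_i|_Y$. Differentiating $\sum Q_i=0$ with Proposition \ref{qs}(ii) gives $|\dot\varrho|\ls b$, hence $R_i|\dot\alpha_i|\ls b$.

Let $U$ be the sum of $\sum_i\zeta_iu_i$ and the Bogovskii field on $\Omega'$ with divergence $-\sum_i\nabla\zeta_i\cdot u_i$. Then $U\in\cV(\Gamma)$. Both $\varrho$ and $U$ depend only on $\Gamma$, not on its parametrization. With the pressure $\Pi$ obtained by the same cut-off,
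$$-\mu\Delta U+\nabla\Pi=r,\qquad\jp t=-\sigma H_\Gamma-2\sigma/\varrho,\qquad\jp{t/\rho}=0,$$
where $r$ is supported in $\Omega'$. From now on $\lambda=\sum_i(|\alpha_i|+|h_i|_Y)$. Proposition \ref{qs} and scaling give
\begin{equation}\label{U}
|U|_\infty+\ve^{-1}|U|_3+\ve^{-1/2}|\nabla U|_2+\ve^{-2}|r|_6\ls\lambda,\qquad|\pd_tU|_2\ls\ve^{1/2}b .
\end{equation}
The last bound uses that $|y|^{-2}$ is square integrable at infinity.

\section{Maximal Regularity Uniform in the Radii}

\step{1.} Let $\mathcal H$ be the closure of $\cV(\Gamma)$ in $L_2$, with inner product $\mathsf m(\vp,\chi)=\int\rho\vp\cdot\chi$. Let $A$ be the self-adjoint operator in $\mathcal H$ defined by the form $a$.

\begin{proposition}\label{ell}
Let $\Gamma$ be admissible and $\vp\in D(A)$. Then
$$|\nabla^2\vp|_2+|\nabla\vp|_6+\max_iR_i^{-1}|\vp|_{(i)}\ls|A\vp|_2,\qquad|\vp|_\infty\ls|\nabla\vp|_2^{1/2}|A\vp|_2^{1/2}.$$
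\end{proposition}

\begin{proof}
Let $|A\vp|_2=1$; then $|\nabla\vp|_2\ls1$. The field $\vp$ solves the Stokes system with force $\rho A\vp$. Test fields in $\cV$ may have arbitrary outer fluxes with sum zero. So the pressure $q$ can be normalized to make both normal stresses vanish on all of $\Gamma$. Let $P$ be the mean of $q$ over $\Omega'$. The one-phase theory gives $|\vp|_{H^2(\Omega')}+|q-P|_{H^1(\Omega')}\ls1$.

Write $Q_i(\chi)=\int_{\Gamma_i}\chi_2\cdot\nu$, so that $|Q_i(\chi)|\ls R_i^{3/2}|\chi|_{(i)}$. Using $\zeta_i$ and Bogovskii's operator, join $\vp$ to the source flow $Q_i(\vp)(x-\xi_i)/(4\pi|x-\xi_i|^3)$. This yields a field $\vp_i$ on $\R^3$ with the single interface $\Gamma_i$. It agrees with $\vp$ on $B(x_i,r_0)$, and
$$a(\vp_i,\chi)=\int F_i\cdot\chi-PQ_i(\chi),\qquad|F_i|_2\ls1,\qquad\operatorname{supp}F_i\subset B(x_i,4r_0).$$
Let $(W,p)$ solve $-\mu_2\Delta W+\nabla p=F_i$, $\dv W=0$ in $\R^3$. Its stress $T_W$ satisfies $|T_W|_6+|\nabla T_W|_2\ls1$, and $|\nabla W|_6+|\nabla^2W|_2\ls1$. Therefore
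$$\Big|a(W,\chi)-\int F_i\cdot\chi\Big|\ls\int_{\cB_i}|\nabla W||\nabla\chi|+|T_W|_{L_2(\Gamma_i)}\,|\jp\chi|_{L_2(\Gamma_i)}\ls R_i|\chi|_{(i)},$$
since the two trace norms are $\ls R_i^{1/2}$ and $\ls R_i^{1/2}|\chi|_{(i)}$.

Define $e_i$ by $a(e_i,\chi)=-Q_i(\chi)$. By scaling, $-Q_i(e_i)=a(e_i,e_i)$ is comparable to $R_i^3$. We have shown that $|\nabla(\vp_i-W-Pe_i)|_2\ls R_i$. As $Q_i(W)=0$ and $\sum_iQ_i(\vp)=0$, it follows that $|P|\sum R_i^3\ls\sum R_i^{5/2}$, that is, $|P|\ls\ve^{-1/2}$. Thus
$$|\nabla(\vp_i-W)|_2\ls R_i,\qquad\text{and so}\quad|\nabla\vp|_{L_2(B(\xi_i,5R_i))}\ls R_i .$$

The rescaled local $H^2$-estimate now gives $|\nabla^2\vp|_{L_2(\cB_i)}\ls1$. Outside the droplet $\vp_i-W$ is a Stokes flow without force. Interior estimates on balls of radius $R_i$ bound its second derivatives in $L_2(\R^3\setminus\cB_i)$. Sobolev's inequality gives the bound for $|\nabla\vp|_6$.

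For the last assertion, replace $\vp$ by $\bar\vp_i$ near each droplet, using a cut-off in $\cB_i$. By \eqref{Korn} this increases neither $|\nabla\vp|_2$ nor $|\nabla\vp|_6$ by more than a constant factor. Apply the Gagliardo--Nirenberg inequality to the new field in $\Omega$, and its scale-invariant version to $\vp-\bar\vp_i$ in $\cB_i\setminus\Gamma$.
\end{proof}

\step{2.} Now let $\Gamma(t)$, $t\in J=[0,t_*)$, be admissible, where droplets may shrink to points at finitely many times. Assume $b\in L_{6,loc}$ and $\int_Jb^2\le1$.

Define a vector field $X$ by $X\circ\Xi_i=\zeta\,\pd_t\Xi_i$, where $\zeta=1$ on $B_2$ and $\operatorname{supp}\zeta\subset B_3$, and by $X=0$ outside the balls $\cB_i$. By \eqref{Th},
$$|X|+R_i|\nabla X|\ls b\quad\text{in }\cB_i,\qquad|\nabla^2X|_{L_3(\cB_i)}\ls b/R_i.$$
The flow of $X$ carries the interface along and preserves its normal direction. We put
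$$D_t\vp=\pd_t\vp+X\cdot\nabla\vp-(\vp-\bar\vp_i)\cdot\nabla X+(\dv X)(\vp-\bar\vp_i)\quad\text{in }\cB_i,$$
and $D_t=\pd_t$ elsewhere. Subtracting the means is essential for the estimates below. Without them, $D_t$ generates the Piola transform by the flow of $X$. The terms containing the means form an operator of finite rank with values in $\cV(\Gamma(t))$. Hence, between extinction times, the equation $D_t\vp=0$ defines isomorphisms between the spaces $\cV(\Gamma(t))$, and between the spaces $\mathcal H(t)$. We use them to identify these spaces.

The forms $\mathsf m$ and $a$ then become absolutely continuous in $t$. Their derivatives are computed by the transport theorem, with material derivative $(\vp-\bar\vp_i)\cdot\nabla X-(\dv X)(\vp-\bar\vp_i)$. By \eqref{Korn} and Proposition \ref{ell},
\begin{equation}\label{dots}
\begin{aligned}
|\dot{\mathsf m}(\vp,\chi)|&\ls\sum_i\frac b{R_i}|\vp|_{L_2(\cB_i)}|\chi|_{L_2(\cB_i)}\ls b\,|\vp|_2|\nabla\chi|_2,\\
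|\dot a(\vp,\chi)|&\ls\sum_i\frac b{R_i}|\vp|_{(i)}|\chi|_{(i)}\ls b\,|A\vp|_2|\nabla\chi|_2,\\
|D_t\vp-\pd_t\vp|_2&\ls b\sum_i|\vp|_{(i)} .
\end{aligned}
\end{equation}

We consider the problem
\begin{equation}\label{lin}
\mathsf m(D_t\vp,\chi)+a(\vp,\chi)=\int f\cdot\chi,\qquad\chi\in\cV(\Gamma(t)),
\end{equation}
with $\vp$ continuous in $L_2$ at the extinction times. For a function $g$ of time we put
$$\tn g=\sup_{t\in J}e^{\delta t}|g|_{L_6((t-1,t)\cap J)} .$$
Suppose a linear estimate holds in $L_6$ with the weight $e^{2\delta t}$ on every initial interval. Summing a geometric series shows that it then holds for $\tn\cdot$.

\begin{proposition}\label{uni}
For sufficiently small $\delta>0$, independent of the motion, \eqref{lin} is uniquely solvable and has the following properties.

\noindent{\bf (i)} If $f=0$ and $\vp(0)\in D(A(0))$, then $|\nabla\vp(t)|_2\ls e^{-\delta t}|\nabla\vp(0)|_2$ and
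$$|A\vp(t)|_2\ls e^{-\delta t}\min\{|A\vp(0)|_2,\ t^{-1/2}|\nabla\vp(0)|_2\}.$$

\noindent{\bf (ii)} If $\vp(0)=0$, then $\sup_te^{\delta t}|\nabla\vp|_2+\tn{|A\vp|_2+|D_t\vp|_2}\ls\tn{|f|_2}$.
\end{proposition}

\begin{proof}
On compact intervals without extinction, \eqref{lin} is a problem on fixed spaces with coercive symmetric forms of class $H^1_6$ in time. Galerkin's method gives a unique solution with $D_t\vp,A\vp\in L_2(L_2)$. If $f=0$ and the initial value lies in $D(A)$, it also gives $D_t\vp\in L_2(\cV)\cap L_\infty(\mathcal H)$. This justifies the following computations.

Test with $D_t\vp$, and use \eqref{dots}, $|A\vp|_2\ls|D_t\vp|_2+|f|_2$ and Gronwall's lemma. We get
\begin{equation}\label{L2}
|\nabla\vp(t)|_2^2+\int_0^t\big(|A\vp|_2^2+|D_t\vp|_2^2\big)\ls|\nabla\vp(0)|_2^2+\int_0^t|f|_2^2 .
\end{equation}
Suppose $f=0$ on $(t_0,t)$. Differentiate \eqref{lin} and test with $y=D_t\vp=-A\vp$. By \eqref{dots},
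$$\frac12\frac d{dt}\mathsf m(y,y)+a(y,y)=-\frac12\dot{\mathsf m}(y,y)-\dot a(\vp,y)\ls b\,|y|_2|\nabla y|_2 .$$
Consequently
\begin{equation}\label{mono}
|A\vp(t)|_2\ls|A\vp(t_0)|_2 .
\end{equation}

Let $T$ be an extinction time. By \eqref{L2} and the bound in $L_6(\Omega)$, $\vp(t)$ converges in $L_2$ as $t\uparrow T$. The limit lies in $\cV(\Gamma(T))$, because a point is removable for solenoidal $H^1$-fields. Also $|\nabla\vp(T)|_2\le\liminf|\nabla\vp(t)|_2$. Any $\chi\in\cV(\Gamma(T))$ is of class $H^1$ across the vanishing droplets. Transporting it backwards near the other droplets therefore gives test fields in $\cV(\Gamma(t))$ which converge strongly to $\chi$. Hence $|A\vp(T)|_2\ls\liminf|A\vp(t)|_2$. We restart at $T$. This happens fewer than $m$ times, so \eqref{L2} and \eqref{mono} hold on all of $J$.

For $\vp(0)=0$ consider the sublinear operator $\mathcal T:f\mapsto|A\vp|_2\mathbf 1_J$. By \eqref{L2} it is bounded from $L_2(\R;L_2(\Omega))$ to $L_2(\R)$. If $f$ vanishes on $4I$ for an interval $I$, then \eqref{mono} gives
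$$\sup_I\mathcal Tf\ls\Big(\frac1{|I|}\int_{3I}(\mathcal Tf)^2\Big)^{1/2}.$$
Shen's extrapolation theorem states that a sublinear operator which is bounded in $L_2$ and satisfies this inequality is bounded in $L_p$ for $2<p<\infty$, with a norm depending only on the constants involved. See \cite[Theorem 3.1]{Sh}, and \cite[Theorem 2.3]{AC}, \cite{To} for vector-valued $f$. We take $p=6$.

Finally, apply these estimates to $e^{2\delta t}\vp$. For small $\delta$ the additional force is absorbed, since $|\vp|_2\ls|A\vp|_2$. This gives (ii) and the first bound in (i). The second bound in (i) follows by averaging \eqref{mono} over $t_0\in(\max\{0,t-1\},t)$ and using the weighted form of \eqref{L2}.
\end{proof}

\step{3.} For the temperature, let $(u,\Gamma)$ come from a solution with admissible interface and $|j|\ls1$. Between two extinction times consider
\begin{equation}\label{heat}
\rho\kappa(\pd_t\vartheta+u\cdot\nabla\vartheta)-d\Delta\vartheta=0,\quad\jp\vartheta=0,\quad-\jp{d\pd_\nu\vartheta}=g,\quad\pd_\nu\vartheta|_{\pd\Omega}=0 .
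\end{equation}

\begin{proposition}\label{temp}
For small $\ve$ and $\delta$ the following hold.

\noindent{\bf (i)} If $g=0$, the maximum principle holds, $\osc\vartheta(t)\ls e^{-2\delta(t-t_0)}\osc\vartheta(t_0)$, and
$$|\vartheta(t)|_\infty\ls(t-t_0)^{-3/2q}|\vartheta(t_0)|_q\qquad\text{for }q\ge4/3,\ 0<t-t_0\le1.$$

\noindent{\bf (ii)} If $\vartheta(t_0)=0$, then $|\vartheta|\ls\ve^{1/2}\sup|g|$ on $[t_0,t_0+1]$.
\end{proposition}

\begin{proof}
For convex $\Phi$, the transport theorem gives
$$\frac d{dt}\int\rho\kappa\,\Phi(\vartheta)+\int d\,\Phi''(\vartheta)|\nabla\vartheta|^2=\int_\Gamma\big(\jp\kappa j\,\Phi(\vartheta)+g\,\Phi'(\vartheta)\big).$$
Since $\int_\Gamma\chi^2\ls\ve|\chi|_{H^1(\Omega)}^2$, the term containing $j$ is absorbed. For $g=0$ we obtain
$$\frac d{dt}\int\rho\kappa\chi^2+c_0|\nabla\chi|_2^2\le C|\chi|_2^2$$
for $\chi=(\vartheta-k)_\pm$ and for $\chi=|\vartheta|^{q/2}$, uniformly in $k$ and $q\geq4/3$. The first choice gives the maximum principle. The second gives the smoothing estimate, by Moser iteration in the fixed domain $\Omega$.

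Next take $\Phi=(\vartheta-\bar\vartheta)^2$, with $\bar\vartheta(t)$ the $\rho\kappa$-weighted mean. Poincar\'e's inequality gives exponential decay of $|\vartheta-\bar\vartheta|_2$, and the smoothing estimate gives that of the oscillation.

For (ii) note that $\int_\Gamma|\chi|\ls\sum_i\int_{\cB_i}(|\nabla\chi|+|\chi|/R_i)$. So $g$ enters the inequalities for $(\vartheta-k)_\pm$ like a source $F_0+\dv F_1$ with $|F_0|_2+|F_1|_4\ls\ve^{1/2}\sup|g|$. De Giorgi's maximum estimate \cite[\S III.7]{LSU}, whose proof uses only these inequalities, gives the claim.
\end{proof}

\section{Nonlinear Stability of the Droplets}

Consider a solution with extinctions on $J=[0,t_*)$ with data \eqref{data}. As long as the droplets are nearly round, $U$ is defined, and we put
$$w=u-U,\qquad\mathsf n(t)=|Aw|_2+|D_tw|_2 .$$
We fix the parametrization of the droplets by the ordinary differential equations
\begin{equation}\label{mod}
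\dot\xi_i=\bar w_i+2c\,h_i^{(1)},\qquad\dot R_i=-c\alpha_i+2c\,h_i^{(0)},\qquad\xi_i(0)=x_i,\quad R_i(0)=R_i^0 .
\end{equation}
Given the solution, their right sides are continuous in $t$ and locally Lipschitz in $(\xi_i,R_i)$.

Let $\varpi_i=\eta(R_i/\ve)^\beta$, and let $K$ be a large constant. We assume that the interface is admissible on $J$, and that for $t\in J$
\begin{equation}\label{H}
\begin{gathered}
|h_i|_Y\le K\varpi_ie^{-\delta t},\qquad\tn b\le\ve^{1/30},\qquad\text{only one droplet if }t\ge\ve^{1/2},\\
|\nabla w|_2\le\ve^{1/4}e^{-\delta t},\qquad\tn{\mathsf n}\le\eta_0^{1/2}\ve^{-1/6},\\
1/2M\le\theta\le K,\qquad\osc_{(J\cap[t,\infty))\times\Omega}\theta\le Ke^{-\delta t}.
\end{gathered}
\end{equation}
The constants are chosen in this order: first $\beta,\delta$, then $K$ and $\Lambda$, then $\eta_0$, and last $\ve_0$. We write $\ls_K$ when a constant may depend on $K$.

\begin{proposition}\label{boot}
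If \eqref{H} holds, then it holds with all upper bounds and the time $\ve^{1/2}$ halved, and with $\theta\ge2/3M$. The interface stays strictly within the admissible class. Moreover, the estimates in Theorem \ref{main}(i),(ii) hold on $J$, and droplet $1$ is always the largest.
\end{proposition}

\begin{proof}
By \eqref{H} and Section 3 we have $|\dot R_i|\ls\lambda\ls e^{-\delta t}$ and $\int_Jb^2\le1$. We may assume that all norms absorbed below are finite, by first working on compact subintervals of the lifetime of a droplet.

\step{1. The equation for $w$.} Let $\bar\theta$ be a value taken by $\theta$ near the time under consideration. Put $q=\pi-\Pi$, up to a function of time in each phase. Then
\begin{equation}\label{w}
\rho\pd_tw-\mu\Delta w+\nabla q=-\rho\pd_tU-\rho u\cdot\nabla u-r,
\end{equation}
and the tangential stress of $w$ is continuous. The two functions of time can be chosen so that $t_k(w,q)=G_k$, where
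$$\jp G=\jp{1/\rho}j^2,\qquad\jp{G/\rho}=\jp{\psi(\theta)-\psi(\bar\theta)}+\jp{1/2\rho^2}j^2 .$$
In particular $w(t)\in D(A(t))$ for almost all $t$: extend the normal stresses to $H^1$-functions in the phases and integrate by parts.

The field $u^{qs}[\Gamma_0]-U(0)$ solves the stationary problem with force $-r=O(\ve^2)$, and by Proposition \ref{ell} it is negligible. Hence \eqref{data} gives
\begin{equation}\label{w0}
|\nabla w(0)|_2\ls\eta_0\ve^{1/2},\qquad|Aw(0)|_2\ls\eta_0\ve^{-1/2}.
\end{equation}

\step{2. Estimates at the scale of a droplet.} Fix a droplet and drop its index. Let $z$ be the pull-back of $w-\bar w$ to $B_4$; then $|z(0)|_{W^2_6}\ls\eta_0$. We use the time variable $s$ given by $ds=dt/R^2$, and windows $I=[s_0-1,s_0]$, $I^*=[s_0-2,s_0]$. On a window, $R$ and $e^{-\delta t}$ are constant up to a factor $2$. Windows which reach $s=0$ are truncated there, and the norms of the initial values are then added to the right sides below.

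By Proposition \ref{ell}, $|z|_{H^2}\ls R^{1/2}\mathsf n$. The transport theorem gives
$$R^2|\dot{\bar w}|+|\pd_sz|_2\ls R^{1/2}\mathsf n+Rb\,|z|_{H^1}.$$
Passing from $dt$ to $ds$ multiplies an $L_6$-norm by $R^{-1/3}$. Thus $|Rb|_{L_6(I)}\ls R^{2/3}e^{-\delta t}$ is small, the last term is absorbed, and
\begin{equation}\label{z0}
|z|_{\EE_0(I)}\ls|R^{1/2}\mathsf n|_{L_6(I)}\ls\eta_0^{1/2}(R/\ve)^{1/6}e^{-\delta t}.
\end{equation}
The same bound holds for $\sup_I(|z|_\infty+|z|_{H^1})$. Proposition \ref{qs} gives $|\hat v|_{\EE_0(I)}\ls e^{-\delta t}$. Since $j=\jp{(\hat v+z)\cdot\omega}/(\jp{1/\rho}|N|)$, we obtain
\begin{equation}\label{j}
|j|_\infty+|j|_{\FF(I)}\ls e^{-\delta t}.
\end{equation}

Pull back \eqref{w}. The pair $(z,Rq\circ\Xi)$ solves \eqref{model} with normal stresses $RG_k$, with the terms \eqref{pert}, and with three further forces:
\begin{itemize}
\item the force $-\rho R^2\dot{\bar w}$, which was estimated above;
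\item the motion of the coordinates and the term $\pd_tU$, which by Proposition \ref{qs}(ii) are $\ls Rb\,(1+|z|_{W^1_6})$ in $L_6$;
\item the convection by $u-\bar w$, which is $\ls Re^{-\delta t}$ in $L_6(L_6)$.
\end{itemize}
Here the terms containing $\bar w$ combine with those containing $\dot\xi$, and $|\dot\xi-\bar w|\ls\lambda$.

Multiply by a cut-off function which equals one on $I\times B_3$ and vanishes near $\pd B_4$ and at the left end of $I^*$. The resulting divergence is removed by Bogovskii's operator, together with a multiple of the cut-off field $y|y|^{-3}\mathbf 1_{\{|y|>1\}}$ which carries the flux. This correction is normal to $\Sigma$. Its $\EE$-norm is $\ls|z|_{\EE_0(I^*)}$, because Bogovskii's operator gains one derivative and $H^1\hookrightarrow L_6$. The commutators contain only $z$, $\nabla z$ and the pressure. The $H^1$-norm of the pressure is controlled by the equation and the normal stress condition, so the commutators too are controlled through $H^1\hookrightarrow L_6$.

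We apply \eqref{MR}. By \eqref{Th}, $\nabla\Theta$ is small in $L_\infty\cap\FF$, and $|\nabla^2\Theta|_\FF\ls|h|_{L_6(Y_1)}+|Rb|_{L_6}$. So all terms in \eqref{pert} are absorbed, except for those of size $(|h|_{L_6(Y_1)}+|Rb|_{L_6})|z|_\infty$. We arrive at
\begin{equation}\label{z1}
|z|_{\EE(I\times B_3)}\ls|R^{1/2}\mathsf n|_{L_6(I^*)}+\eta_0^{1/2}|h|_{L_6(I^*;Y_1)}+R\big(|G|_{\FF(I^*)}+|b|_{L_6(I^*)}+e^{-\delta t}\big).
\end{equation}

The function $\hat\theta=\theta\circ\Xi-\bar\theta$ solves a small perturbation of the heat transmission problem on $\Sigma$, and $|\hat\theta|\ls_Ke^{-\delta t}$. Its source is estimated by $|\nabla g|_{12}^2\ls|g|_\infty|g|_{W^2_6}$ with $g=\hat v+z$. Its flux datum is $R\,l(\theta)j$, whose $\FF$-norm is $\ls_KR(|\hat\theta|_\FF+e^{-\delta t})$ by \eqref{j}; the first term is absorbed. The local $L_6$-estimate for this problem, Proposition \ref{qs}(i) and \eqref{j} give
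\begin{equation}\label{G}
|\hat\theta|_{\EE(I\times B_2)}+|G|_{\FF(I)}\ls_Ke^{-\delta t}+|h|_{L_6(I^*;Y_1)}+|z|_{L_6(I^*;W^2_6(B_3))} .
\end{equation}

Put
$$\mathsf X=\tn{R^{-1/6}\varpi^{-1}|h|_{Y_1}},\qquad\mathsf Z=\tn{R^{-1/6}\varpi^{-1}|z|_{W^2_6(B_3)}}.$$
Insert \eqref{G} into \eqref{z1}, multiply by the weight, and sum sixth powers over the windows. For $\beta<1/6$ we have $R^{1/3}\varpi^{-1}\ls\ve^{1/3}/\eta$. So the term with $\mathsf n$ contributes at most $C\ve^{1/6}/\eta\le C\ve^{1/24}$, and so do the initial values. The terms with the factor $R$ are smaller still, or are absorbed. Hence
\begin{equation}\label{Z}
\mathsf Z\ls\eta_0^{1/2}\mathsf X+\ve^{1/24}.
\end{equation}

\step{3. The shape.} The kinematic condition reads
$$\big(\dot\xi-\bar w+\pd_t(R(1+h))\,\omega\big)\cdot N=V[\hat v+z].$$
By \eqref{mod} and Proposition \ref{qs}(iii) it becomes
$$R\,\pd_th+c\tilde L(\alpha)h=\mathcal R+\frac{V[z]}{(1+h)^2}+2c\Big(\frac{h^{(1)}\cdot\nabla_\Sigma h}{1+h}-h^{(0)}h\Big).$$
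The right side is $\ls|h|_Y|h|_{Y_1}+|z|_{W^2_6(B_3)}$ in $Y_0$. Apply \eqref{hMR} to $e^{2\delta t}h/\varpi$ in the time variable given by $d\tau=c\,dt/R$. The logarithmic derivative of this weight is $O(\beta+\ve)$, so it is absorbed if $\beta$ is small. We get
$$\mathsf X+\tn{R^{5/6}\varpi^{-1}|\pd_th|_{Y_0}}+\sup_te^{\delta t}\varpi^{-1}|h|_Y\ls1+K\eta_0\mathsf X+\mathsf Z .$$
By \eqref{Z}, the left side and $\mathsf Z$ are $\ls1$, with a constant independent of $K$. This improves the bound on $h$ in \eqref{H}.

It also follows that $|h|_{Y_1}$, $R|\pd_th|_{Y_0}$ and $|z|_{W^2_6(B_3)}$ are $\ls\ve^{1/6}$ in the norm $\tn\cdot$. Then \eqref{G} gives $\tn{|G|_{W^{5/6}_6(\Sigma)}}\ls_K1$. Next, $\lambda\ls1$ for $t\le\ve^{1/2}$ and $\lambda\ls|h|_{Y_1}$ afterwards, so $\tn\lambda\ls\ve^{1/12}$. Proposition \ref{ell} and \eqref{H} give $\tn{|w|_\infty}\ls\ve^{1/8-1/12}=\ve^{1/24}$. By \eqref{mod}, therefore,
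$$\tn b\ls\ve^{1/24}.$$
This improves the bound on $b$ and bounds the motion of the centres. The volume of $\Omega_1$ is conserved, since $\int_\Gamma V[\chi]=0$ for $\chi\in\cV$. This gives the remaining admissibility condition.

\step{4. The velocity.} Extend $G_k$ from $\Gamma_i$ into phase $k$ with support in $\cB_i$, using the same $\bar\theta$ for all droplets. The extension $\tilde G$ satisfies $|\nabla\tilde G|_2\ls\sum_iR_i^{1/2}|G|_{W^{5/6}_6(\Sigma)}$. By \eqref{w}, $w$ solves \eqref{lin} with
$$f=\rho(D_tw-\pd_tw)-\rho\pd_tU-\rho u\cdot\nabla u-r+\nabla\tilde G .$$
By \eqref{z0} we have $|w|_{(i)}\ls R_i^{1/2}$. Hence \eqref{dots}, \eqref{U} and Proposition \ref{ell} yield
$$|f|_2\ls\ve^{1/2}(b+\lambda+|w|_\infty)+\ve\,\mathsf n+|\nabla w|_2^{3/2}\mathsf n^{1/2}+|\nabla\tilde G|_2 .$$
So $\tn{|f|_2}\ls_K\ve^{3/8-1/12}=\ve^{7/24}$.

Split $w=w'+w''$, where $w'$ solves \eqref{lin} with $f=0$ and initial value $w(0)$. Proposition \ref{uni} and \eqref{w0} give $|\nabla w'|_2\ls\eta_0\ve^{1/2}e^{-\delta t}$ and
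\begin{equation}\label{split}
\begin{gathered}
|Aw'|_2=|D_tw'|_2\ls\eta_0\ve^{1/2}(\ve^2+t)^{-1/2}e^{-\delta t},\\
\sup_te^{\delta t}|\nabla w''|_2+\tn{|Aw''|_2+|D_tw''|_2}\ls_K\ve^{7/24}.
\end{gathered}
\end{equation}
In particular $\tn{\mathsf n}\ls\eta_0\ve^{-1/6}$ for small $\ve$. Both bounds on $w$ in \eqref{H} are improved.

\step{5. The temperature.} We use Duhamel's formula for \eqref{heat} on each interval between extinction times. By \eqref{j}, the flux $g=l(\theta)j$ is $\ls_Ke^{-\delta t}$. The heat source is nonnegative. It is bounded by a multiple of
$$\sum_i|\nabla u_i|^2+|\nabla w'|^2+|\nabla w''|^2+\ve^4e^{-2\delta t}.$$
We estimate what these produce at time $t$ from times $t-\tau$ with $0<\tau\le1$, omitting the common factor $e^{-\delta t}$.

By Proposition \ref{temp}(ii) the flux contributes $\ls_K\ve^{1/2}$. For the sources we use Proposition \ref{temp}(i). With $q=3$ the kernel is $\tau^{-1/2}\in L_{3/2}(0,1)$. By \eqref{split} and Proposition \ref{ell}, $w''$ then contributes $\ls_K\ve^{7/12}$. Since $|\nabla w'|_6^2\ls t^{-1/2}$, the contribution of $w'$ is $\ls1$.

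Finally, $|\nabla u_i|^2$ is $\ls R_i^{-1}$ in $L_3$ and $\ls R_i^{1/4}$ in $L_{4/3}$. Put $R=R_i(t)$, with $R=0$ after extinction, and recall that $|\dot R_i|\ls1$. Using $q=3$ for $\tau<R^2$ and $q=4/3$ for $\tau>R^2$, we bound the contribution by
$$R^{-1}\int_0^{R^2}\tau^{-1/2}\,d\tau+\int_{R^2}^1(R+\tau)^{1/4}\tau^{-9/8}\,d\tau\ls1 .$$

At later times each of these contributions obeys the maximum principle, and its oscillation decays at the rate $2\delta$. Sum over unit time intervals and over the at most $m$ stages, all of which begin before $t=1$. We find $\theta\ls1$, and the oscillation in \eqref{H} is $\ls e^{-\delta t}$, with constants independent of $K$. Only the flux can lower the temperature, so $\theta\ge1/M-C_K\ve^{1/2}$. This improves the last line of \eqref{H}, if $K$ is large.

\step{6. The radii.} By \eqref{mod} and Step 3,
\begin{equation}\label{R}
\dot R_i=c(R_i/\varrho-1)+O(\varpi_i).
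\end{equation}
Together with \eqref{rho} this is \eqref{law}. While droplets $1$ and $i$ are both present, the difference $\Delta=R_1-R_i$ satisfies $\dot\Delta\ge c\Delta/\varrho-C\eta$. Since $\varrho\ls\ve$ and $\Delta(0)\ge\Lambda\eta\ve$, for large $\Lambda$ this gives $\Delta(t)\ge\Lambda\eta\ve\,e^{c't/\ve}$ with some $c'>0$. Thus droplet $1$ stays the largest. As $\Delta\ls\ve$, droplet $i$ cannot be present after time $C\ve\log(1/\eta)$, which is less than $\ve^{1/2}/2$.
\end{proof}

\section{Global Existence and Convergence}

\subsection{Regularity up to an extinction time}\label{up}

Suppose \eqref{H} holds on $[0,T)$ with $T<\infty$. Since $\dot R_i$ is bounded and $b\in L_6$, the radii and centres have limits at $T$. Let $E$ be the set of limit points of those droplets whose radius tends to zero at $T$; it may be empty.

Near a surviving droplet only finitely many windows occur. By \eqref{z1}, \eqref{G} and Step 3 of the last proof, the solution has the regularity of an $L_6$-solution there up to time $T$.

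Away from the droplets and from $E$ we have $u\in\EE_0$. Hence $u$ is bounded there and $u\cdot\nabla u\in L_6(L_6)$. A cut-off as in Step 2, with maximal regularity for the one-phase Stokes problem, gives $u\in\EE$. Then $|D(u)|^2\in L_6(L_6)$, and $\theta\in\EE$ as well.

Near a point of $E$ put $\tilde w=\zeta\bar w_i+(1-\zeta)w$, where $\zeta$ is the cut-off of Section 4 in the coordinates of the droplet. By Proposition \ref{ell}, \eqref{dots} and \eqref{z0},
$$|\nabla^2\tilde w|_2+|\pd_t\tilde w|_2\ls\mathsf n+b,\qquad|w-\tilde w|_\infty\to0\quad\text{as }t\uparrow T .$$
So $\tilde w\in\EE_0$ up to $T$, and it is continuous with values in $B^{5/3}_{2,6}\hookrightarrow C^{1/6}$. Also $u_i\to0$ in $L_2$.

We conclude that $(u,\theta)$ has a limit in $L_2(\Omega)$ at $T$. Away from $E$, the limit state has the regularity of $\cSM$ and satisfies the compatibility conditions. Near $E$ we have $u(T)\in B^{5/3}_{2,6}$, and $\theta(T)$ is bounded and bounded away from zero.

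\subsection{Continuation}

If $E$ is empty, (B) shows that the solution continues beyond $T$. Otherwise the limit state need not lie in $\cSM$, and we argue as follows.

\begin{proposition}\label{restart}
The limit state at $T$ is the initial value of a unique local solution in the class of solutions with extinctions.
\end{proposition}

\begin{proof}
Let $B$ be a union of small balls around the points of $E$. We choose it so small that the Hanzawa transform for $\Gamma(T)$ is the identity on $B$.

By a cut-off and Bogovskii's operator, write $u(T)=u_a+u_b$. Here $u_a\in B^{5/3}_{2,6}$ is solenoidal and compactly supported in $B$, and $u_b\in W^{5/3}_6$. Let $u_a$ evolve by the heat equation in $\R^3$ with diffusivity $\mu_2/\rho_2$. Cut the result off outside the support of $u_a$ and correct its divergence. This gives a solenoidal field $u^r\in\EE_0$, supported in $B$, for which $\rho_2\pd_tu^r-\mu_2\Delta u^r$ is smooth. In particular $u^r$ is bounded, $\nabla u^r\in L_6(L_6)$, and $u^r\in\EE$ away from $E$.

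Choose $\zeta^0,\zeta^1\in C_0^\infty(B)$ with values in $[0,1]$, such that $\zeta^0=1$ near $E$ and $\zeta^1=1$ near $\operatorname{supp}\zeta^0$. Given $u'\in\EE$, put $u=u'+u^r$, and let $\theta^r$ solve the linear problem
\begin{gather*}
\rho\kappa(\pd_t\theta^r+u\cdot\nabla\theta^r)-d\Delta\theta^r=2\mu\zeta^0|D(u)|^2\quad\text{in }B,\\
\theta^r|_{\pd B}=0,\qquad\theta^r(T)=\zeta^0(\theta(T)-1).
\end{gather*}
Its source lies in $L_3(L_3)$, so $\theta^r$ is bounded. We look for $\theta$ in the form $\theta'+\zeta^1\theta^r$.

The initial value of $(u',\theta',\Gamma)$ lies in $\cSM$. This triple has to solve \eqref{P} with additional bulk terms supported in $B$. Besides a smooth force, these are
\begin{gather*}
u^r\cdot\nabla u',\qquad u'\cdot\nabla u^r,\qquad u^r\cdot\nabla u^r,\qquad u^r\cdot\nabla\theta',\\
(1-\zeta^0)|D(u'+u^r)|^2-|D(u')|^2,
\end{gather*}
with constant coefficients, and commutators which contain $\theta^r,\nabla\theta^r$ on $\operatorname{supp}\nabla\zeta^1$.

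All these terms lie in $L_6(L_6)$. On bounded subsets of $\EE$ with the given initial value they are Lipschitz continuous, with constants which tend to zero with the length of the time interval. For the explicit terms this follows from $\EE\hookrightarrow C(C^1)$. For the commutators it follows from the energy estimate for the difference of two functions $\theta^r$, together with interior regularity on $\operatorname{supp}\nabla\zeta^1$, where source and initial value vanish.

Adding such terms does not affect the contraction argument which proves (A) in \cite[Section 3.4]{PSW}. It yields a unique $(u',\theta',\Gamma)$, and interior regularity shows that $(u,\theta,\Gamma)$ is an $L_6$-solution for $t>T$.

Conversely, take any solution in our class. Near $E$, the field $u-u^r$ solves the Stokes system with force in $L_6(L_6)$ and initial value $u_b$. So $u'\in\EE$ by local regularity. The same argument then gives $\theta'\in\EE$. This proves uniqueness.
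\end{proof}

\subsection{Proof of Theorem \ref{main}}

By (A) and \eqref{data}, a solution exists and satisfies \eqref{H} for a short time. Let $t_*$ be the supremum of the times up to which a solution with extinctions exists and satisfies \eqref{H}. Suppose $t_*<\infty$.

By Proposition \ref{boot}, the improved bounds hold on $[0,t_*)$. By Section \ref{up}, together with (B) or Proposition \ref{restart}, the solution continues beyond $t_*$. The improved bounds pass to the limit state. After $t_*$, the functions $h_i$ and $\nabla w$ are continuous in $Y$ and $L_2$, and $b,\mathsf n\in L_6$. By Proposition \ref{temp}, the range of $\theta$ grows only by $o(1)$ in a short time. So \eqref{H} persists beyond $t_*$, a contradiction.

Hence the solution is global. It is unique by (A) and Proposition \ref{restart}. Assertions (i), (ii) and the temperature bounds in (iv) follow from Proposition \ref{boot}. Energy and entropy are continuous at the extinction times, because $(u,\theta)$ is continuous in $L_2$, $\theta$ is bounded above and below, and the area of a vanishing droplet tends to zero. With (A) this gives (iv).

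As $t\uparrow T_i<\infty$ we have $\alpha_i\to1$ and $h_i\to0$, so \eqref{R} gives $\dot R_i\to-c$. The velocity profile in (iii) follows from Proposition \ref{qs}(i) and the continuity of $\tilde w$ in $C^{1/6}$.

For $t\ge1$ there is one nearly round droplet, with radius comparable to $\ve$. The estimates of Section \ref{up} then hold uniformly on unit time intervals. So the orbit is bounded in $\cSM$ and satisfies a uniform ball condition, and every point of its limit set has connected interface. Now (B) gives (v). \qed

\section{Appendix}

We compute $\ell_k(\alpha)$ and prove Proposition \ref{spec}. We may assume $\mu_2=1$. Put $\gamma=1-\rho_*$.

\step{(a) The linearized problem.} The normal stress conditions for \eqref{v} are equivalent to
$$t_2=\gamma^{-1}\big(-\sigma H_\Gamma-2\sigma(1-\alpha)\big),\qquad t_1=\rho_*t_2 .$$
For $h=0$ the outer flow is $\mathsf ay/|y|^3$ with $\mathsf a=-\sigma\alpha/2\gamma$. Its radial and tangential stresses are $-4\mathsf a/r^3$ and $2\mathsf a/r^3$. Let $h$ be a spherical harmonic of degree $k\ge1$, and put
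$$N_1=2k^2+k+3,\quad N_2=2k^2+3k+4,\quad n_k=k(k+1),\quad c_k=(k-1)(k+2).$$
The variation of $t_2$ is $Fh$, where $F=\sigma c_k/\gamma$.

We use Lamb's solutions \cite{La}. The inner flows of degree $k$ are spanned by $\nabla(r^kh)$ and
$$r^{k+1}\Big(kh\omega+\frac{k+3}{k+1}\nabla_\Sigma h\Big),\qquad\text{with pressure }2\mu_*(2k+3)r^kh .$$
Hence the inner flow with trace $a_1h\omega+b_1\nabla_\Sigma h$ has traction
$$\mu_*\Big(\frac{N_1}ka_1-3(k+1)b_1\Big)h\omega+\mu_*\Big(-\frac3ka_1+(2k+1)b_1\Big)\nabla_\Sigma h .$$
The formula for the outer flow results from replacing $k$ by $-k-1$ and $\mu_*$ by $1$.

Continuity of the tangential velocity gives $b_1=b_2+\mathsf a$. The two normal stress conditions and the tangential stress condition become
\begin{gather*}
-\frac{N_2}{k+1}a_2+3kb_2+12\mathsf a=F,\qquad\mu_*\Big(\frac{N_1}ka_1-3(k+1)b_1\Big)=\rho_*F,\\
\frac3{k+1}a_2-(2k+1)b_2-6\mathsf a=\mu_*\Big(-\frac3ka_1+(2k+1)b_1\Big).
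\end{gather*}
The variation of the normal velocity is $(a_2-2\mathsf a-\rho_*a_1)h/\gamma$. Since $c\alpha=-\mathsf a/\gamma$, this means
$$-c\,\ell_k=(a_2-\rho_*a_1-3\mathsf a)/\gamma .$$

Put
$$D=\frac{\rho_*}{N_1}-\frac1{N_2},\qquad Q=\frac{2(k+2)(2k^2+1)}{N_2}+\mu_*\frac{2(k-1)(2k^2+4k+3)}{N_1}.$$
Eliminating $a_1$, $a_2$ and $b_2$ gives $Qb_1=3FD+4\mathsf a\,c_k(k-2)/N_2$. Substituting back, we find $\ell_k(\alpha)=2c_k\mathsf M_k-\alpha\mathsf B_k$, where
$$\mathsf M_k=\frac{9n_kD^2}Q+\frac{k+1}{N_2}+\frac{\rho_*^2k}{\mu_*N_1},\qquad\mathsf B_k=\frac{9k^2}{N_2}+\frac{12n_kc_k(k-2)D}{N_2Q}.$$
This gives $\ell_1=-\alpha$ and the stated behaviour for large $k$. For $k=2$ we have $\mathsf B_2=2$, $Q=4+38\mu_*/13$ and $D=(18\rho_*-13)/234$, which gives the formula for $\ell_2(1)$. The value $\ell_0=-1$ follows from the explicit solution for a sphere of radius $1+h$.

\step{(b) Positivity.} Let $k\ge2$. We have $D\ge-1/N_2$, $Q\ge2(k+2)(2k^2+1)/N_2$, and $n_k(k-1)\le k(2k^2+1)/2$. Therefore
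$$N_2\mathsf B_k\ge9k^2-3k(k-2)>0,$$
so $\ell_k(\alpha)\ge\ell_k(1)$ for $\alpha\le1$. Next use $3D^2-2Dx\ge-x^2/3$ with $x=(k-2)/N_2$, and the same lower bound for $Q$. This yields
\begin{align*}
N_2\,\ell_k(1)&\ge2c_k(k+1)-9k^2-\frac k2(k-2)^2+\frac{2kc_kN_2}{N_1}\,\frac{\rho_*^2}{\mu_*}\\
&=\frac32k^3-3k^2-4k-4+\frac{2kc_kN_2}{N_1}\,\frac{\rho_*^2}{\mu_*}.
\end{align*}
The cubic polynomial is at least $28$ for $k\ge4$. For $k=3$ the right side equals $(155\rho_*^2/\mu_*-5)/2$. Since
$$\frac{(18\rho_*-13)^2}{26+19\mu_*}\le\frac{13}2+\frac{324}{19}\,\frac{\rho_*^2}{\mu_*},$$
condition \eqref{S} implies $\rho_*^2/\mu_*>1/7$, so $\ell_3(1)>0$. Finally, $\ell_2(1)>0$ is equivalent to \eqref{S}, and $\ell_k(1)\to\infty$ as $k\to\infty$. This proves Proposition \ref{spec}.

\end{document}
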